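\documentclass[twoside]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{All but Two Knots Are Plane Lombardi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a plane Lombardi drawing of a knot or link diagram, every edge is one circular arc and the strands cross at right angles. Kindermann et al.\ constructed such drawings for diagrams that have a simple Tait graph, and they proved that the knots $4_1$ and $5_2$ have no crossing-minimal diagram that can be drawn in this way.

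We show that there are no other exceptions: every other knot or non-split link has a crossing-minimal diagram with a plane Lombardi drawing. This follows from a result on fixed diagrams. A connected 4-regular plane multigraph without loops and cut vertices has a plane Lombardi drawing unless it contains a 4-cycle that is an edge cut and has a chord. In particular, all simple 4-edge-connected 4-regular plane graphs have such drawings. Further, every such multigraph with $n$ vertices has a plane 2-Lombardi drawing in which at most $n/3$ edges consist of two arcs, and this bound is tight.
\end{abstract}

\section{Introduction}

A \emph{diagram} of a knot or link is a generic projection to the plane, together with the information which strand is on top at each crossing. Without this information, a diagram is a 4-regular plane multigraph whose vertices are the crossings. We call a 4-regular plane multigraph a \emph{shadow} if it is connected and has no loops and no cut vertices. A crossing at a loop or at a cut vertex can be untwisted, so every crossing-minimal diagram of a nontrivial knot or non-split link has a shadow as its graph.

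A \emph{plane Lombardi drawing} of a plane multigraph is a crossing-free drawing with the given embedding such that
\begin{enumerate}[nolistsep]
\item each edge is a circular arc or a line segment, and
\item at each vertex, all angles between consecutive edges are equal.
\end{enumerate}
In a \emph{plane 2-Lombardi drawing}, an edge may also be a \emph{biarc}, that is, a smooth curve made of two circular arcs. A knot or link is \emph{plane Lombardi} if one of its crossing-minimal diagrams has a plane Lombardi drawing. In this paper, we determine which knots and links have this property.

\paragraph{Lombardi drawings.}
The style goes back to Duncan et al.~\cite{DEGKN}. Not every planar graph has a plane Lombardi drawing~\cite{DEGKN,DEGKLN}, and there are bipartite and embedded series-parallel counterexamples~\cite{E19}. Plane Lombardi drawings do exist for planar graphs of maximum degree three~\cite{E12,E14} and for naturally embedded cacti~\cite{EFO}. When crossings are allowed and the rotation system is prescribed, the existence problem is $\exists\R$-complete~\cite{J}. For degree four, Eppstein~\cite{E12,E14} used circle packings to draw the medial graphs of polyhedral graphs. He also found a simple 4-regular planar graph with 2-edge cuts that has no plane Lombardi drawing.

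\paragraph{Drawings of knots and links.}
The work closest to ours is by Kindermann, Kobourov, L\"offler, N\"ollenburg, Schulz, and Vogtenhuber~\cite{KKLNSV}. Every shadow is the medial graph of two mutually dual plane multigraphs, its \emph{Tait graphs}. Kindermann et al.\ proved that a shadow has a plane Lombardi drawing if one of its Tait graphs is simple, which covers all 3-connected simple shadows. They showed that $4_1$ and $5_2$ are not plane Lombardi, whereas all other twist knots and all other prime knots with at most eight crossings are. They also gave an infinite family of shadows without plane Lombardi drawings, and they proved that every shadow has a plane 2-Lombardi drawing. They asked which shadows have plane Lombardi drawings, and how many biarcs a shadow needs. We are not aware of later progress on these questions.

\paragraph{Our Contributions.}
Call a 4-cycle a \emph{belt} if its four edges form an edge cut; see Fig.~\ref{fig:main}a. In Section~\ref{sec:general}, we develop tools for gluing two drawings along an edge cut. In Section~\ref{sec:main}, we show that \emph{every shadow in which no belt has a chord has a plane Lombardi drawing} (Theorem~\ref{thm:main}). This contains the theorem on simple Tait graphs, and it covers all simple 4-edge-connected shadows. In Section~\ref{sec:links}, we deduce that \emph{$4_1$ and $5_2$ are the only knots or non-split links that are not plane Lombardi} (Theorem~\ref{thm:links}). In Section~\ref{sec:biarcs}, we show that \emph{$\lfloor n/3\rfloor$ biarcs suffice for every shadow with $n$ vertices, and are sometimes necessary} (Theorem~\ref{thm:biarcs}). We do not obtain a full characterization of the drawable shadows, since some shadows in which a belt has a chord can be drawn and others cannot.

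Several ideas come from earlier work. M\"obius transformations were used to glue drawings along 2-edge cuts in~\cite{E12,KKLNSV} and at cusps and cut vertices in~\cite{EFO}. For 4-edge cuts, this does not suffice in general, and we deform both drawings with the implicit function theorem. The linear conditions that govern this step are those of the discrete holomorphic quadratic differentials of Lam and Pinkall~\cite{LP}. Cutting diagrams into tangles goes back to Conway~\cite{C}, and collecting crossings by flypes is standard; see, e.g.,~\cite{L}. Our lower bound is built from the six-vertex configuration in Eppstein's counterexample~\cite{E12}.

\begin{figure}[t]
\centering
\tikzset{v/.style={circle,fill,inner sep=1.2pt},m/.style={circle,draw,fill=white,inner sep=1.4pt}}
\begin{tikzpicture}[scale=.85]
\draw[very thick] (-1.6,0)--(0,1.3)--(1.6,0)--(0,-1.3)--cycle;
\draw (0,1.3) to[bend left=25] (0,-1.3);
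\draw (0,1.3) to[bend right=25] (0,-1.3);
\draw (-2.2,.5)--(-1.6,0)--(-2.2,-.5) (2.2,.5)--(1.6,0)--(2.2,-.5);
\node[v,label=above:$a$] at (-1.6,0){}; \node[v,label=above:$f$] at (1.6,0){};
\node[v,label=above:$c$] at (0,1.3){}; \node[v,label=below:$e$] at (0,-1.3){};
\node at (0,-2.4){(a)};
\end{tikzpicture}\hfil
\begin{tikzpicture}[scale=.45]
\draw (0,0)--(3.5,0) (0,0)--(0,-1.5) (-4,4)--(-5.5,4) (-3,5)--(-3,6.5);
\draw (0,0) arc(180:0:.5); \draw (1,0) arc(180:360:.5);
\draw (-4,4) arc(270:360:1); \draw (-4,4) arc(180:90:1);
\draw (0,0) arc(270:180:4); \draw (2,0) arc(0:90:5);
\node[v] at (0,0){}; \node[v] at (2,0){}; \node[v] at (-4,4){}; \node[v] at (-3,5){};
\node[m] at (1,0){};
\node at (-1,-2.3){(b)};
\end{tikzpicture}\hfil
\begin{tikzpicture}[scale=.7]
\draw (-1,-1) arc(270:360:2); \draw (-1,-1) arc(180:90:2);
\draw (1,1)--(3,1) (2,1)--(2,-2) (-1,-1)--(-3,-1) (-2,-1)--(-2,2);
\draw (1,1) arc(180:0:.5); \draw (-2,-1) arc(180:360:.5);
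\node[v] at (1,1){}; \node[v] at (-1,-1){};
\node[m] at (2,1){}; \node[m] at (-2,-1){};
\node at (0,-2.9){(c)};
\end{tikzpicture}
\caption{(a)~A belt (bold) with two chords. (b),~(c)~Two drawings from the proof of Lemma~\ref{lem:beltless}. In both, the four rays meet in a vertex at~$\infty$, and marked beads are white.}
\label{fig:main}
\end{figure}

\section{General Observations}\label{sec:general}

We draw on the sphere $\C\cup\{\infty\}$, and all M\"obius transformations preserve orientation. They map plane Lombardi drawings to plane Lombardi drawings, so the outer face can be chosen at the end. We also allow vertices of degree two: a 2-Lombardi drawing of $G$ is a Lombardi drawing of a graph obtained by subdividing some edges of $G$ once. A \emph{lens} is a face bounded by two edges. For $k\ge3$, let $T_k$ be the $k$-cycle with each edge doubled to a lens, and let $T_2$ be the shadow with two vertices.

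\paragraph{Cuts and belts.}
For a vertex set $U$, we write $\bar U$ for its complement and $\partial U$ for the set of edges between $U$ and~$\bar U$. An edge cut meets every cycle in an even number of edges. In particular, \emph{no edge of a belt has a parallel edge}. A \emph{bridge} of a cycle $C$ is either a chord of $C$, or a component of $G-V(C)$ together with the edges that attach it to~$C$.

\begin{lemma}\label{lem:belt}
Let $C=acfe$ be a belt in a shadow. Every bridge of $C$ is attached either exactly to $a$ and $f$ or exactly to $c$ and $e$, and the two types of bridges lie on opposite sides of~$C$. If $ce$ is a chord, then there is exactly one other bridge $Z$ of its type, and $Z$ is either a second chord or is attached by one edge at $c$ and one edge at~$e$.
\end{lemma}

\begin{proof}
The cut separates $\{a,f\}$ from $\{c,e\}$ and contains no edge of a bridge. So a bridge is attached to only one of these pairs. It is attached to both vertices of that pair, as there is no cut vertex. Both types occur, and by planarity two bridges of different types cannot lie on the same side. If $ce$ is a chord, then $c$ and $e$ each have just one further edge.
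\end{proof}

All edge cuts of a shadow have even size. We call a shadow \emph{prime} if it has no 2-edge cut. In a prime shadow, both sides of a 4-edge cut are connected. Hence, if there are at least three vertices, any two parallel edges bound a lens. A \emph{tangle} is a vertex set $U$ with $|\partial U|=4$ and $|U|,|\bar U|\ge2$. Contracting a tangle $U$ of a prime shadow $G$ to one vertex yields a smaller prime shadow $G/U$ with at least three vertices.

Conversely, let $x\in G_1$ and $y\in G_2$ be vertices of the same degree, and let their edges be matched so that the cyclic orders are opposite. We obtain $G_1\oplus G_2$ by deleting $x$ and $y$ and joining matched edges. Thus $G=(G/\bar U)\oplus(G/U)$.

\paragraph{Ports and defects.}
A \emph{port} is a point together with a tangent direction. The \emph{defect} of two ports at distinct points $z_u,z_v$ with direction angles $\alpha_u,\alpha_v$ is
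\begin{equation}\label{eq:defect}
\Delta=\alpha_u+\alpha_v-2\arg(z_u-z_v)-\pi\pmod{2\pi}.
\end{equation}
A circular arc makes equal angles with its chord at both ends. So there is an arc that leaves $z_u$ and $z_v$ through the given ports if and only if $\Delta=0$, and this arc is unique. Every M\"obius transformation $g$ satisfies $(g(z_u)-g(z_v))^2=g'(z_u)g'(z_v)(z_u-z_v)^2$. Hence the defect is M\"obius invariant, which also defines it for ports at~$\infty$. If $z_v=\infty$, and the port of $v$ is that of the rays with direction $d$, then $\Delta=\alpha_u-\arg d$.

\paragraph{Beads.}
A \emph{bead} is a vertex $b$ with edges $g_1,g_2,g_3,g_4$ in counterclockwise order such that $g_1,g_2$ lead to a vertex $a$ and $g_3,g_4$ lead to a vertex $f\ne a$. The path formed by $g_2$ and $g_4$ is the \emph{main strand} of~$b$; it does not depend on which neighbor is called~$a$. In a plane Lombardi drawing, $b$ is \emph{straight} if its main strand is a single circular arc. If we send $b$ to $\infty$ and make the main strand horizontal, then one neighbor of $b$ emits rays to the west and south, and the other emits rays to the east and north. We call this the \emph{standard position}. In standard position,
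\begin{equation}\label{eq:straight}
b\text{ is straight}\iff z_f-z_a\in\R\iff\text{the end ports of the main strand have defect }0 .
\end{equation}

A \emph{marked graph} is a connected loopless plane multigraph with degrees two and four, together with a set of pairwise non-adjacent \emph{marked} beads. A \emph{drawing} of a marked graph is a plane Lombardi drawing in which all marked beads are straight. The \emph{spans} of a marked graph $G$ are its edges and the main strands of its marked beads. In the simple graph $H(G)$, two vertices of $G$ are adjacent if they are the ends of a span.

\paragraph{Regular drawings.}
We \emph{deform} a drawing by moving each vertex $v$ slightly and rotating all its ports by a common small angle~$\varphi_v$. All spans between $u$ and $v$ then have the same defect $\Delta_{uv}$, which we view as a real number near~$0$. If all defects vanish, then the edges can be redrawn as arcs, and the marked beads stay straight by~\eqref{eq:straight}. A drawing is \emph{regular} if the differentials of the functions $\Delta_{uv}$, for $uv\in H(G)$, are linearly independent. Regularity is M\"obius invariant. M\"obius transformations act transitively on ports, so regularity is also unaffected if we keep one vertex and its ports fixed.

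A \emph{stress} is a linear dependency $\lambda$ among these differentials. By~\eqref{eq:defect}, this means that $\sum_u\lambda_{uv}=0$ and $\sum_u\lambda_{uv}/(z_u-z_v)=0$ at every vertex~$v$. In other words:
\begin{equation}\label{eq:stress}
\text{if $v$ is sent to $\infty$, then $(\lambda_{uv})_u$ is an affine dependency of the neighbors of $v$ in $H(G)$.}
\end{equation}
So a stress vanishes on all edges at $v$ if it is nonzero on at most two of them. The same holds if $v$ has three neighbors that do not lie on a common circle with~$v$.

\paragraph{Gluing.}
Let $\Gamma_1$ and $\Gamma_2$ be drawings of $G_1$ and $G_2$, and let $G=G_1\oplus G_2$. Put $x$ at $\infty$ in~$\Gamma_1$, so that its $j$-th edge is a ray from a point $p_j$ in a direction $d_j\in\C$ with $|d_j|=1$. Put $y$ at $\infty$ in~$\Gamma_2$. Since the cyclic orders are opposite, we can rotate $\Gamma_2$ so that the matching edge is a ray from a point $q_j$ in direction~$\bar d_j$. We are still free to translate both drawings.

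Let $z$ and $w$ be the coordinates of $\Gamma_1$ and $\Gamma_2$. For a small $\eps>0$, we place $\Gamma_1-x$ and $\Gamma_2-y$ on the same sphere by setting $w=1/(\eps z)$. Now deform both parts, each in its own coordinate. Suppose that the $j$-th new edge joins a vertex $u$ at $z=p$ to a vertex $v$ at $w=q$. In the coordinate $z$, the vertex $v$ lies at $1/(\eps q)$, and the two ports have the angles $\arg d_j+\varphi_u$ and $-\arg d_j+\varphi_v+\pi-2\arg q$. Therefore
\begin{equation}\label{eq:cross}
\Delta_{uv}=\varphi_u+\varphi_v-2\arg(1-\eps pq).
\end{equation}
By continuity, this also holds for $q=0$.

\begin{lemma}\label{lem:plane}
Suppose that for every small $\eps>0$ we are given deformations of $\Gamma_1-x$ and $\Gamma_2-y$ for which all edges of $G$ have defect~$0$, and that these deformations tend to the trivial one as $\eps\to0$. Then, for small $\eps$, the resulting arcs form a plane Lombardi drawing of~$G$.
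\end{lemma}

\begin{proof}
The angles and the rotation system are correct, so we only have to exclude crossings. With the notation above and $D=d_je^{i\varphi_u}/(1-\eps pq)$, the $j$-th new edge is the curve
\[
z=\frac{p+tD}{1+\eps qtD},\qquad\text{or equivalently}\qquad w=\frac{q+s/D}{1+\eps ps/D},
\]
where $t\in[0,\infty]$ and $s=1/(\eps t)$. Note that $D\to d_j$ as $\eps\to0$. Choose $R$ such that $\Gamma_1-x$ lies in $|z|<R$ and $\Gamma_2-y$ lies in $|w|<R$, and let $T=10R$.

The first part, together with the pieces $t\le4T$ of the new edges, converges in $C^1$ to a compact part of~$\Gamma_1$. The arcs of $\Gamma_1$ meet only in common endpoints and at nonzero angles, so this portion of the drawing is plane for small~$\eps$. The same holds for the second part together with the pieces $s\le4T$.

Call a point \emph{inner} if it belongs to the first part or has $t\le T$, \emph{outer} if it belongs to the second part or has $s\le T$, and \emph{middle} otherwise. For small $\eps$, inner points have $|z|<2T$ and outer points have $|w|<2T$, so no point is both. A middle point satisfies
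\[
z=tD\,\frac{1+p/(tD)}{1+qD/s},\qquad\text{and hence}\qquad\Bigl|\frac{z}{td_j}-1\Bigr|<\frac13 .
\]
So middle points of different edges lie in disjoint sectors around the directions~$d_j$. A middle point with $t\ge4T$ has $|z|>2T$ and thus differs from all inner points. Likewise, a middle point with $s\ge4T$ has $|w|>2T$ and differs from all outer points. All other pairs of points were treated in the previous paragraph.
\end{proof}

In two situations, no deformation is needed. The first is a variant of the knot sum in~\cite{KKLNSV}.

\begin{lemma}\label{lem:exact}
Suppose that (i)~$x$ and $y$ have degree two, or (ii)~$x$ and $y$ are straight beads and the four new edges form a 4-cycle. Then $G$ has a plane Lombardi drawing that contains M\"obius images of $\Gamma_1-x$ and $\Gamma_2-y$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cross} and Lemma~\ref{lem:plane}, it suffices to make all products $p_jq_j$ real. In case~(i), translate so that $p_1=0$ and $q_2=0$.

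In case~(ii), put $\Gamma_1$ in standard position. The rays at the two neighbors of $x$ have the directions $\{-1,-i\}$ and $\{1,i\}$, so the matching rays in $\Gamma_2$ have the directions $\{-1,i\}$ and $\{1,-i\}$. Each neighbor of $y$ emits one ray from each of the latter two sets, and its two rays are perpendicular. So the neighbors of $y$ emit the pairs $\{-1,-i\}$ and $\{1,i\}$, that is, $\Gamma_2$ is in standard position as well. By~\eqref{eq:straight}, we can translate so that all $p_j$ and $q_j$ are real.
\end{proof}

The next lemma is our main tool. A \emph{cross edge} is an edge of $H(G)$ between $G_1-x$ and $G_2-y$.

\begin{lemma}\label{lem:glue}
Let $G_1$ and $G_2$ be marked graphs with regular drawings, and let $x$ and $y$ be unmarked. Assume that no marked bead is adjacent to $y$, and that every marked bead adjacent to $x$ is still a bead in $G=G_1\oplus G_2$. If the cross edges form a forest, then the marked graph $G$ has a regular drawing.
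\end{lemma}

\begin{proof}
Consider the equations $\Delta_{uv}=0$ for $uv\in H(G)$. The unknowns are the deformations of $\Gamma_1-x$ and $\Gamma_2-y$, and $\eps$ is a parameter. Every cross edge has the defect~\eqref{eq:cross}. This includes the cross edges that come from main strands, because a main strand that ends in $x$ is a ray of $\Gamma_1$ in the direction $d_j$ of its last edge. The equations are smooth near $\eps=0$. At $\eps=0$, the cross edges give $\varphi_u+\varphi_v=0$, and the trivial deformation is a solution.

We claim that the differentials with respect to the unknowns are independent at this solution. Let $\lambda$ be a dependency. Define $\lambda^1$ on $H(G_1)$ as follows: it agrees with $\lambda$ on the edges that avoid $x$, and $\lambda^1_{ux}$ is the sum of $\lambda$ over the cross edges at~$u$. If $x$ is kept fixed at $\infty$, then $\Delta_{ux}=\varphi_u$ in~$\Gamma_1$. Looking only at the unknowns of $G_1-x$, we see that $\lambda^1$ is a dependency for $\Gamma_1$ with $x$ fixed. So $\lambda^1=0$ by regularity. The same argument applies to~$\Gamma_2$. Thus $\lambda$ is supported on the cross edges and has sum zero at every vertex. A nonempty forest has a leaf, so $\lambda=0$.

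By the implicit function theorem, there are solutions for all small $\eps>0$ that tend to the trivial deformation. By Lemma~\ref{lem:plane}, they give drawings of the marked graph~$G$. The differentials remain independent for small $\eps$, so these drawings are regular.
\end{proof}

\section{Plane Lombardi Drawings via Gluing}\label{sec:main}

We first treat prime shadows without belts. The difficulty is that contracting a tangle can create a belt, so we have to choose the tangle with care. A tangle $A$ is \emph{two-ended} if it contains two vertices, its \emph{ends}, that are each incident to two edges of~$\partial A$.

\begin{lemma}\label{lem:block}
Let $G$ be a prime shadow without belts, let $U$ be a tangle, and let $y$ be the new vertex of $G/U$. Every belt of $G/U$ has the form $yaef$, and it yields a two-ended tangle $A$ of $G$ that is disjoint from $U\cup\{e\}$ and satisfies $\partial A=\{ae,fe,au,fu'\}$ with distinct $u,u'\in U$. In particular, $G/U$ has no belt if
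\begin{enumerate}[nolistsep,label=(\roman*)]
\item $\bar U$ is two-ended, or
\item two edges of $\partial U$ share an endpoint in $\bar U$, and the other two share an endpoint in~$U$.
\end{enumerate}
\end{lemma}

\begin{proof}
A belt that avoids $y$ would be a belt of~$G$. For a belt $yaef$, let $A$ be the side that contains $a$ and~$f$. If $u=u'$, then $uaef$ is a belt of~$G$. The last statement follows since a belt contains no edge that has a parallel edge.
\end{proof}

Let $W$ be the shadow of the Whitehead link. It consists of two lenses $af$ and $a'f'$, the edges $aa'$ and $ff'$, and a fifth vertex adjacent to $a,f,a',f'$.

\begin{lemma}\label{lem:split}
Let $G\ne W$ be a prime shadow without belts. If $G$ has a tangle, then it has a tangle $U$ such that neither $G/U$ nor $G/\bar U$ has a belt.
\end{lemma}

\begin{proof}
Suppose that there is no such tangle. By Lemma~\ref{lem:block}, $G$ then has a two-ended tangle~$A_0$. Since $G/\bar A_0$ has no belt, $G/A_0$ has one. So there is a two-ended tangle $A'$ with
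\[
\partial A'=\{a'e',f'e',a'a,f'f\},
\]
where $a',f'$ are the ends of $A'$, the vertices $a,f\in A_0$ are distinct, and $e'\notin A_0$. For the same reason, $G/A'$ has a belt through its new vertex. The two edges from this vertex to $e'$ are parallel, so the belt uses the edges to $a$ and~$f$. Hence there are a tangle $A$ with ends $a,f$ that is disjoint from $A'$, and a vertex $e\notin A\cup A'$, such that
\[
\partial A=\{ae,fe,aa',ff'\}.
\]
In particular, $aa'$ and $ff'$ are the only edges between $A$ and $A'$, and so $e'\notin A$.

\step{Case 1.} $e\ne e'$. Then $U=A\cup A'$ is a tangle whose complement is two-ended, so $G/U$ has no belt. Suppose that $G/\bar U$ has a belt. It passes through the new vertex $y$, and by symmetry we may assume that it contains the edge~$ya$. It meets the triangle $yaa'$ evenly, so it contains $ya'$ or~$aa'$. In the first case, $a$ and $a'$ have a common neighbor in $U$, which is impossible. In the second case, the belt is $yaa'f'$, and it meets the triangle $yff'$ in exactly one edge, which is also impossible. So $U$ is a tangle as required.

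\step{Case 2.} $e=e'$. Then the vertex set of $G$ is $A\cup A'\cup\{e\}$. Since $G\ne W$, we may assume that $|A|\ge3$. Let $U=A\setminus\{a\}$. The cut $\partial U$ consists of two edges at $a\in\bar U$ and two edges at $f\in U$. So Lemma~\ref{lem:block}(ii) applies to both $U$ and $\bar U$, and again $U$ is as required.
\end{proof}

To \emph{mark a lens} between $a$ and $f$ means to replace it by a marked bead that is joined by a lens to each of $a$ and~$f$. For a set $L$ of lenses of a prime shadow $G$ with at least three vertices, let $G^L$ be the marked graph obtained by marking all lenses in~$L$.

\begin{lemma}\label{lem:beltless}
Let $G$ be a prime shadow with at least three vertices and without belts. For every set $L$ of lenses, $G^L$ has a regular drawing.
\end{lemma}

\begin{proof}
We use induction on the number of vertices of~$G$. In the first two cases, we build drawings from two \emph{blocks}. The \emph{plain block} consists of the two quarter circles of radius~1 from $0$ to $1+i$. The \emph{marked block} consists of the segment $[0,2]$, the upper semicircle over $[0,1]$, and the lower semicircle under $[1,2]$; it has a straight bead at~$1$. Each block uses the east and north ports of its start and the west and south ports of its end. Apart from these two points, it lies in the strip $0<\Re z+\Im z<2$.

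\step{Case 1.} $G$ has three vertices, that is, $G=T_3$. If $|L|\le1$, take one block. Add rays to the west and south at its start and rays to the east and north at its end, and put the third vertex at~$\infty$.

If $|L|=2$, join $-1-i$ to $1+i$ by a plain block scaled by the factor~2. Join $1+i$ to a bead at $2+i$ by a segment and an upper semicircle, and add rays to the east and south at this bead. Then add the images of the bead and its four edges under $z\mapsto-z$; see Fig.~\ref{fig:main}c. Both beads are straight.

For $|L|=3$, we use the following \emph{circular drawing} of $T_k$, which exists for every even~$k$. Place the vertices on a circle. Join consecutive vertices along the circle, and also by arcs orthogonal to it that lie alternately inside and outside. For $k\ge4$, every second vertex is a straight bead. We take $k=6$.

In all these cases, $H(G^L)$ consists of a triangle and of beads that have degree two. By~\eqref{eq:stress}, every stress vanishes.

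\step{Case 2.} $G=W$. Draw the lens $af$ as a plain or marked block that starts at $a=0$. Draw the lens $a'f'$ as a translated block that starts at $a'=-4+4i$. Join the west port of $a$ to the south port of $a'$ by a quarter circle in $\Re z+\Im z\le0$. Join the north port of $f$ to the east port of $f'$ by a quarter circle in $\Re z+\Im z\ge2$. The four remaining ports emit rays to the fifth vertex at $\infty$; see Fig.~\ref{fig:main}b. This drawing is plane. It has the required embedding, since the embedding of $W$ is unique up to a reflection that maps each lens to itself.

A stress vanishes at the beads. Each of $a,f,a',f'$ has three other neighbors in $H(G^L)$, namely $\infty$ and two of these four points. No three of the four points are collinear, so the stress vanishes by~\eqref{eq:stress}.

\step{Case 3.} $G$ has at least four vertices and no tangle. Then $G$ has no lens, so $G$ is simple and $L=\emptyset$. Let $M$ be a Tait graph of~$G$. A simple closed curve that meets $M$ in exactly $k$ vertices and avoids its edges can be routed so that it crosses $2k$ edges of~$G$. Hence a loop or a cut vertex of $M$ would give a 2-edge cut of~$G$. Two parallel edges or a separation pair of $M$ would give such a curve with $k=2$ and with at least two edges of $M$ on each side, and thus a tangle. So $M$ is simple and 3-connected.

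By Brightwell and Scheinerman~\cite{BS}, the vertices and faces of $M$ can be represented by two circle packings with the following property: for each edge of $M$, the circles of its two endpoints touch in the same point as the circles of its two faces, and the two pairs are orthogonal there. Eppstein~\cite{E12} showed that bisecting the lunes between orthogonal circles yields a plane Lombardi drawing of $G$ whose vertices are the touching points. After a reflection, if necessary, it has the given embedding.

Send a vertex $v$ to~$\infty$. Its four circles become two perpendicular pairs of parallel lines, and its neighbors are, in cyclic order, the corners of the rectangle that these lines bound. By~\eqref{eq:stress}, a stress takes values $\mu,-\mu,\mu,-\mu$ around~$v$. As $G$ is connected, $|\mu|$ is the same for all vertices. By Euler's formula, $G$ has a triangular face, and nonzero signs cannot alternate around a triangle. So $\mu=0$.

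\step{Case 4.} $G\ne W$ has a tangle. Choose $U$ as in Lemma~\ref{lem:split}, and let $G_1=G/\bar U$ and $G_2=G/U$. A lens of $L$ with both vertices on the same side is assigned to the graph $G_i$ that contains these vertices. A lens whose edges belong to $\partial U$ appears in both graphs, and we assign it to $G_1$ only. This gives sets $L_1,L_2$ with $G^L=G_1^{L_1}\oplus G_2^{L_2}$, and both summands have regular drawings by induction.

The cross edges are the pairs of endpoints of the edges in $\partial U$, together with one pendant edge for each marked lens in~$\partial U$. The former make up a simple bipartite graph with at most four edges, which is a forest because $\partial U$ is not a belt. So Lemma~\ref{lem:glue} applies.
\end{proof}

We now prove the main result. The set $F$ is needed for 2-edge cuts and in Section~\ref{sec:biarcs}.

\begin{theorem}\label{thm:main}
Let $G$ be a shadow, and let $F$ be a set of edges such that every belt contains an edge of $F$ or has all of its chords in~$F$. Then $G$ has a plane 2-Lombardi drawing in which every edge outside $F$ is a single arc. In particular, if no belt of $G$ has a chord, then $G$ has a plane Lombardi drawing.
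\end{theorem}

\begin{proof}
We first reduce to prime shadows by induction. Let $G$ have a 2-edge cut with sides $U_1$ and~$U_2$. The two cut edges have distinct endpoints in each $U_i$, since $G$ has no loop and no cut vertex. Joining these endpoints by a new edge $h_i$ turns $G[U_i]$ into a shadow~$G_i$. Let $F_i$ consist of $h_i$ and the edges of $F$ in $G[U_i]$. A belt of $G_i$ that avoids $h_i$ is a belt of $G$, so $F_i$ satisfies the hypothesis. Draw both shadows by induction, and place a vertex of degree two on each $h_i$, at the joint if $h_i$ is a biarc. Lemma~\ref{lem:exact}(i) combines the two drawings.

Now let $G$ be prime. The shadow $T_2$ has a circular drawing, so let $G$ have at least three vertices.

\step{Splitting along belts.} As long as there is a belt, replace the shadow that contains it by the contractions of its two sides. Each of the two new vertices is a bead. A bead lies on no belt. Therefore every belt that we use is a belt of $G$, these belts are edge-disjoint, and the edges at a new bead are not changed by later splits. The neighbors of a new bead lie on its belt, so they are vertices of $G$, and the new beads are pairwise non-adjacent. We end with a tree of prime shadows without belts, which we call \emph{pieces}, and we can undo the splits in any order. A split is \emph{soft} if its belt contains an edge of $F$, and \emph{hard} otherwise. We mark the beads that come from hard splits.

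\step{Drawing the pieces.} Let $P$ be a piece. Contract each marked bead with one of its neighbors, and call the result~$P'$. If $P'$ has at least three vertices, then it is prime, and it has no belt by Lemma~\ref{lem:block}(ii). Moreover, $P=(P')^L$ for a set $L$ of lenses, so $P$ has a regular drawing by Lemma~\ref{lem:beltless}.

Otherwise, $P'=T_2$. Then $P$ is $T_4$ with two opposite marked beads or $T_3$ with one marked bead, and $P$ takes part in no soft split. For $T_4$, we use the circular drawing. For $T_3$, the two edges that avoid the marked bead are chords of the belt of a hard split, so both belong to~$F$. Put the bead at $\infty$ in standard position, with its neighbors at $0$ and~$2$. Draw one of the two edges as the biarc that leaves $0$ to the north, passes through $1+(\sqrt2-1)i$ in the direction of angle $-\pi/4$, and enters $2$ from the west. Apart from its ends, it lies in the region $0<\Re z<2$, $\Im z>0$. Draw the other edge as its image under $z\mapsto2-z$.

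\step{Undoing the splits.} We first undo the soft splits, one at a time. Choose an edge of $F$ on the belt, and subdivide the corresponding edge in one of the two drawings. This adds a vertex of degree two to $H$, so the drawing stays regular by~\eqref{eq:stress}. The cross edges now form a path, and no marked bead is adjacent to the two vertices at which we glue. So Lemma~\ref{lem:glue} gives a regular drawing of the union.

Then we undo the hard splits with Lemma~\ref{lem:exact}(ii). Each such step changes the remaining marked beads and their edges only by a M\"obius transformation, so they stay straight. The result is a plane Lombardi drawing of $G$ in which only edges of $F$ are subdivided, each at most once.
\end{proof}

Let $acfe$ be any belt. By Lemma~\ref{lem:belt}, the paths $acf$ and $aef$ lie on the boundaries of two faces, and these faces are opposite to each other at both $a$ and~$f$. So $a$ and $f$ are parallel edges of one Tait graph. Likewise, $c$ and $e$ are parallel edges of the other. Hence a shadow with a simple Tait graph has no belt at all, and Theorem~\ref{thm:main} contains the theorem of Kindermann et al.

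By Lemma~\ref{lem:belt}, a belt with a chord also forces two parallel edges or a 2-edge cut. This gives the following corollary.

\begin{corollary}\label{cor:simple}
Every simple 4-edge-connected 4-regular plane graph has a plane Lombardi drawing.
\end{corollary}

Neither simplicity nor 4-edge-connectivity can be dropped, as the shadow of $4_1$~\cite{KKLNSV} and Eppstein's example~\cite{E12} show.

\section{Positive and Negative Results for Knots and Links}\label{sec:links}

We next show that belts with chords can be avoided by choosing the diagram well. Recall that a \emph{twist knot} has a diagram that consists of a clasp with two crossings and a chain of half-twists. We use the following result of Kindermann et al.~\cite{KKLNSV}: \emph{the knots $4_1$ and $5_2$ are not plane Lombardi, and all other twist knots are.} We do not distinguish between mirror images, since their diagrams have the same shadows, and we draw the unknot as a circle.

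\begin{theorem}\label{thm:links}
A knot or non-split link is plane Lombardi if and only if it is neither $4_1$ nor~$5_2$.
\end{theorem}

\begin{proof}
Let $K$ be a nontrivial knot or a non-split link. Among its crossing-minimal diagrams on the sphere, choose one with the maximum number of lenses, and let $G$ be its shadow. If no belt of $G$ has a chord, then $K$ is plane Lombardi by Theorem~\ref{thm:main}. So let $C=acfe$ be a belt with a chord~$ce$. It suffices to show that $K$ is a twist knot.

Let $Z$ be the bridge from Lemma~\ref{lem:belt}, and suppose that it is not a chord. Then the crossings inside $Z$ form a connected summand that sits on a strand from $c$ to~$e$. Shrink this summand and slide it along the strand through the crossing $c$, onto an edge of~$C$. The number of crossings does not change. No lens is destroyed, because neither the edges of $C$ nor the two edges that attach $Z$ have parallel edges. But there is now a new lens between $c$ and $e$, which contradicts our choice. So $c$ and $e$ are joined by a lens, as in Fig.~\ref{fig:main}a. We call this lens the clasp.

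Let $a_1=a$. If the face at $a_1$ opposite to the triangle $ace$ is a lens, let $a_2$ be its other vertex. If the face at $a_2$ opposite to this lens is again a lens, let $a_3$ be its other vertex, and so on. This gives a maximal chain of distinct vertices $a_1,\dots,a_k$.

Suppose that $f$ is not in the chain. Perform $k$ flypes. Each of them turns the clasp over, removes the next crossing of the chain from one side of the clasp, and creates a crossing on the side of~$f$. We obtain a diagram of $K$ with the same number of crossings, in which the chain lies between the clasp and~$f$. The clasp and the $k-1$ lenses of the chain are still present, and the chain now forms an additional lens with~$f$. No other lens is affected, since the face at the far end of $a_k$ was not a lens. Again, this contradicts our choice.

Hence $a_k=f$, and $G$ consists only of the clasp and the chain. In a crossing-minimal diagram, the two crossings of each lens alternate, since otherwise a Reidemeister move would remove them. So $K$ is a twist knot.
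\end{proof}

In a crossing-minimal diagram of a split link, the split components do not cross each other, and each of them is drawn with the minimum number of crossings. So an arbitrary link is plane Lombardi if and only if none of its split components is $4_1$ or~$5_2$.

\section{Plane 2-Lombardi Drawings with Few Biarcs}\label{sec:biarcs}

By Theorem~\ref{thm:main}, one biarc for each belt with a chord is enough. We now count these belts.

\begin{lemma}\label{lem:count}
In a shadow with $n$ vertices, at most $n/3$ belts have a chord.
\end{lemma}

\begin{proof}
Let $C=acfe$ be a belt with a chord $ce$, and let $Z$ be as in Lemma~\ref{lem:belt}. We claim that every belt $C'$ through $c$ equals~$C$.

Suppose that $C'$ contains an edge of~$Z$. Then $Z$ is not a second chord, and $C'$ runs through $Z$ from $c$ to~$e$. This takes at least three edges, since a common neighbor of $c$ and $e$ in $Z$ would be a cut vertex or carry a loop. So the fourth edge of $C'$ is the chord, and $C'$ meets the triangle $ace$ in exactly one edge, which is impossible. Thus $C'$ avoids~$Z$. It also avoids the chord, since the chord forms a cycle with a path in~$Z$. So $C'$ contains $ca$ and~$cf$. It meets the triangles $ace$ and $fce$ evenly, so $C'=C$.

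The same holds for~$e$. Hence the belts with chords are edge-disjoint, and each vertex lies on at most two of them. Let every vertex distribute one unit equally among the belts with chords that contain it. Then each of these belts receives at least $1+1+\frac12+\frac12=3$.
\end{proof}

For the lower bound, let $Q$ be the following shadow. Two vertices $a$ and $f$ are each joined to four vertices $v_0,v_1,v_2,v_3$, which appear in this counterclockwise order around~$a$. We call these eight edges \emph{spokes}. The cycles $av_0fv_1$ and $av_2fv_3$ bound faces, and there are lenses $v_1v_2$ and $v_3v_0$. Let $Q^-$ be obtained by deleting either edge from each of the two lenses. It is known that this configuration forces a biarc~\cite{E12,KKLNSV}. We show that it forces two.

\begin{lemma}\label{lem:two}
Let $Q^-$ be drawn without crossings, with arcs and biarcs as edges, and with the angles that it would have in a Lombardi drawing of~$Q$. Then at least two edges are not single arcs.
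\end{lemma}

\begin{proof}
First note that a biarc whose end ports have defect~$0$ is a single arc. Indeed, if we send one end to $\infty$, then the bounded arc has the same direction at both of its ends, so it is a segment that extends the ray.

Suppose that at most one edge is not a single arc. The symmetries of $Q$ are transitive on the spokes and on the lenses, so we may assume that all edges except possibly one of $av_3$ and $v_3v_0$ are single arcs. Put $a$ at $0$ and $f$ at~$\infty$. The spoke $av_j$ leaves $0$ at an angle $\theta_j=\theta_0+j\pi/2$, and the spoke $v_jf$ is a ray at an angle $\psi_j=\psi_0+j\pi/2$. At $v_j$, the port towards $a$ has the angle $\psi_j+(-1)^j\pi/2$. By~\eqref{eq:defect}, the spoke $av_j$ has defect~$0$ if and only if
\[
2\arg v_j\equiv\theta_0+\psi_0-\pi/2\pmod{2\pi}.
\]
The right-hand side does not depend on~$j$. Rotate the drawing so that it is~$0$. Then $av_j$ has defect~$0$ if and only if $v_j$ is real. In particular, $v_0,v_1,v_2$ are real.

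For either edge of the lens $v_1v_2$, the two port angles sum to $\psi_1+\psi_2$ modulo~$2\pi$. So $\psi_1+\psi_2\equiv\pi$. After a rotation by $\pi$, if necessary, we obtain
\[
(\psi_0,\psi_1,\psi_2,\psi_3)=\tfrac{\pi}{4}(7,1,3,5),\qquad(\theta_0,\theta_1,\theta_2,\theta_3)=\tfrac{\pi}{4}(3,5,7,1).
\]
If $av_3$ is not a single arc, then $v_3v_0$ is one. Since $\psi_3+\psi_0\equiv\pi$, the point $v_3$ is then real. So $av_3$ has defect~$0$ and is a single arc after all. Thus all spokes are single arcs, and all $v_j$ are real.

The rays from $v_1$ and $v_2$ are disjoint, so $v_2<v_1$. The map $z\mapsto1/z$ turns $av_1$ and $av_2$ into rays at the angles $3\pi/4$ and $\pi/4$, so $1/v_1<1/v_2$. Hence $v_1$ and $v_2$ have the same sign. Likewise, $v_3<v_0$, and these two numbers have the same sign. We claim that
\begin{equation}\label{eq:small}
\max(|v_0|,|v_3|)<\min(|v_1|,|v_2|).
\end{equation}
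The reflection in the imaginary axis preserves our setting if we exchange the indices $1\leftrightarrow2$ and $0\leftrightarrow3$. So we may assume that $0<v_2<v_1$. In the closed upper half-plane, the line $\Re z+\Im z=v_2$ coincides with the ray from~$v_2$. The arcs $av_0$ and $av_3$ lie in this half-plane and start at $0$, so they stay in the region $\Re z+\Im z<v_2$. If $v_0$ and $v_3$ are positive, this gives~\eqref{eq:small} at once. If they are negative, then $av_3$ is a three-quarter circle through $i|v_3|$, so $|v_0|<|v_3|<v_2$, and~\eqref{eq:small} holds as well.

The rotation by $\pi$ also preserves our setting if we shift all indices by two. It turns~\eqref{eq:small} into $\max(|v_1|,|v_2|)<\min(|v_0|,|v_3|)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:biarcs}
Every shadow with $n$ vertices has a plane 2-Lombardi drawing in which all but at most $\lfloor n/3\rfloor$ edges are single arcs. For every positive multiple $n$ of $6$, there is a shadow with $n$ vertices for which this bound cannot be improved.
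\end{theorem}

\begin{proof}
For the upper bound, let $F$ contain one edge from each belt that has a chord, and apply Theorem~\ref{thm:main} and Lemma~\ref{lem:count}. For the lower bound, connect $n/6$ copies of $Q$ in a row by knot sums along lens edges, using at most one edge of each lens. The resulting shadow contains $n/6$ disjoint copies of~$Q^-$. By Lemma~\ref{lem:two}, each of them needs two biarcs.
\end{proof}

\section{Conclusion and Open Problems}

Among all knots and non-split links, exactly $4_1$ and $5_2$ fail to be plane Lombardi. For a fixed shadow, a plane Lombardi drawing exists unless some belt has a chord, and the number of biarcs needed in the worst case is $n/3$.

The converse of Theorem~\ref{thm:main} is false. The standard shadows of the twist knots with at least six crossings have a belt with a chord, and they can be drawn~\cite{KKLNSV}. So the characterization problem of Kindermann et al.\ is reduced to this one configuration, but it is not solved. Moreover, our gluing lemmas give no explicit bound on $\eps$, and the resulting drawings may contain features of very different sizes. This leaves the following questions.

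\begin{question}
Which shadows in which some belt has a chord have plane Lombardi drawings? Can they be recognized in polynomial time?
\end{question}

\begin{question}
Can the minimum number of biarcs needed for a given shadow be computed, or approximated within a constant factor, in polynomial time?
\end{question}

\begin{question}
For the shadows in Theorem~\ref{thm:main}, how small can the ratio between the largest and the smallest distance between two vertices be made?
\end{question}

\end{document}
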